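\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\zv}{\boldsymbol{0}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sig}{\operatorname{sig}}
\renewcommand{\Re}{\operatorname{Re}}
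\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{Decay Rates for Gaussian Broadcast on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the finite Gaussian broadcast model of Jiradilok and Mossel, a signal $X_0$ is placed at the origin of $\bbZ_{\ge0}^{d+1}$, and a vertex with $j$ parents stores $\alpha_j$ times the sum of their noisy values. Let $S_t$ be the largest correlation between $X_0$ and an estimator based on layer $t$. Jiradilok and Mossel proved that $S_t\to0$ exactly when $\rho:=\max_j j\alpha_j\le1$. Their bound on $S_t$ is the reciprocal of a $(2d+2)$-fold iterated logarithm. We strengthen both halves of their theorem.
\begin{itemize}
\item In the critical case $\alpha_j=1/j$, we prove that $S_t\asymp t^{-1/4}(\log t)^{3/4}$ for every $d\ge2$. In particular, signed estimators beat convex ones by an unbounded factor.
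\item For all parameters with $\rho\le1$, we determine $S_t$ up to a power of $\log t$. When $\rho=1$ the decay is polynomial, and the exponents that occur are exactly the dyadic rationals in $[1/4,\infty)$.
\item When $\rho>1$, a single vertex suffices for reconstruction. This settles the local reconstruction problem for the finite model.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
This paper determines how quickly a grid of noisy linear gates forgets its input.

The question of whether noisy local rules can store information forever goes back to the theory of probabilistic cellular automata \cite{Gra82,Gac01}. Makur, Mossel, and Polyanskiy \cite{MMP22} studied a version in which one bit is broadcast from the corner of a quadrant. Jiradilok and Mossel \cite{JM} then introduced a Gaussian version on the orthant $\bbZ_{\ge0}^{d+1}$, which they call the \emph{finite model}. The origin holds a Gaussian signal $X_0$, every edge adds independent Gaussian noise, and a vertex with $j$ parents multiplies the sum of what it receives by $\alpha_j$. In the \emph{critical case} $\alpha_j=1/j$, every vertex takes an average.

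Write $S_t$ for the best correlation with $X_0$ that can be achieved from layer $t$. The main theorem on the finite model \cite[Thm.~2.1]{JM} has two parts. If some $\alpha_j$ exceeds $1/j$, then a convex combination of the variables on layer $t$ stays correlated with $X_0$. If all $\alpha_j\le1/j$, then $S_t\to0$. The proof of the second part gives
\begin{equation}\label{eq:old}
S_t\ll\frac1{\log^{(2d+2)}(t)},
\end{equation}
where the logarithm is iterated $2d+2$ times \cite[Thm.~4.6]{JM}. Two sharper results are known in the critical case. When $d=1$ one has $S_t\sim(\pi/t)^{1/4}$ \cite[Thm.~2.2]{JM}, and in every dimension \emph{convex} estimators have correlation $O(t^{-1/4})$ \cite[Thm.~2.3]{JM}. The true decay rate of $S_t$, and the parameters for which a bounded window suffices, are posed as open problems in \cite[\S\S9.1--9.2]{JM}. We address both.

\begin{itemize}
\item \emph{The critical case.} The two results just quoted suggest the rate $t^{-1/4}$. This is off by a logarithmic factor: for every $d\ge2$, the order of $S_t$ is $t^{-1/4}(\log t)^{3/4}$.
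\item \emph{General parameters.} Whenever $S_t\to0$, we find its order up to a power of $\log t$. The answer is governed by $\rho=\max_j j\alpha_j$ and by the set of indices that attain this maximum.
\item \emph{Local reconstruction.} Whenever reconstruction is possible, it is possible from one vertex per layer.
\end{itemize}

The proofs study the coefficients with which the noise variables enter an estimator. For the upper bounds, we show that along a coordinate segment of length $\sqrt{t\log t}$ these coefficients are very close to a polynomial of degree $O(\log t)$. We combine this with an energy inequality on each face of the orthant. For the lower bounds, we build estimators out of entire functions that solve a system of transport equations.

\subsection{Other related models and results}
Broadcasting on trees is much better understood; see \cite{EKPS00} for binary signals and \cite{MRS13} for Gaussian ones. For binary signals on the two-dimensional grid, impossibility results for particular update rules appear in \cite{MMP22,BGP22}. Our results concern only the Gaussian model.

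We borrow several tools. The variance formula in Lemma~\ref{l:reduction} is \cite[Prop.~4.1]{JM}. Poisson clocks were used in \cite[\S5]{JM} for convex estimators in the critical case, and we add killing to handle other parameters. Using Markov's inequality to control a polynomial by its values at equally spaced points is classical \cite{EZ64}. The contour integrals in Section~\ref{s:depoisson} are a form of the analytic de-Poissonization of Jacquet and Szpankowski \cite{JS98}. Extremal problems for analytic functions have been used in a similar spirit to analyze linear estimators in population recovery \cite{MS13,PSW17}.

\section{Formal Definitions and Main Results}\label{s:main}
\subsection{Preliminaries}
\subsubsection{Model and Definition of Reconstruction}
Fix $d\ge0$, and put $n:=d+1$ and $P:=\bbZ_{\ge0}^n$. For $v\in P$, let $|v|$ be the sum of its entries and let $\supp v:=\{i:v_i>0\}$. We write
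\[
L_t:=\{v\in P:|v|=t\},\qquad P_j:=\{v\in P:|\supp v|=j\},
\]
and denote the standard basis vectors by $e_1,\dots,e_n$.

Fix $\alpha=(\alpha_1,\dots,\alpha_n)\in(0,\infty)^n$. Let $X_0$ and the edge noises $W_{u\to v}$ be independent standard Gaussians. The model is defined by $X_{\zv}:=X_0$ and
\begin{equation}\label{eq:model}
X_v:=\alpha_j\sum_{i\in\supp v}\bigl(X_{v-e_i}+W_{v-e_i\to v}\bigr)\qquad(v\in P_j,\ j\ge1).
\end{equation}
An \defn{estimator} on layer $t$ is a sum $\zeta=\sum_{u\in L_t}c_uX_u$ with $c\ne0$, and
\[
S_t:=\sup_\zeta\corr(\zeta,X_0).
\]
All the variables are jointly Gaussian, so allowing nonlinear functions of the layer would not increase $S_t$.

Following \cite{JM}, \defn{reconstruction} is possible if there are estimators $\zeta_t$ with $\corr(\zeta_t,X_0)\not\to0$. It is \defn{convex} if the coefficients are nonnegative, \defn{local} if their supports have bounded diameter, and \defn{local convex} if both hold. It is \defn{single-vertex} if each $\zeta_t$ uses one vertex. Single-vertex reconstruction implies the other four notions.

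\subsubsection{Notation}
Define
\[
\rho:=\max_{j\in[n]}j\alpha_j,\qquad I:=\{j\in[n]:j\alpha_j=\rho\},\qquad\kappa_j:=\frac1{\alpha_j}-j.
\]
We say that $\alpha$ lies in \defn{the box} if $\rho\le1$, that is, if all $\kappa_j\ge0$.

Give each edge $v-e_i\to v$ with $v\in P_j$ the weight $\alpha_j$. Let $p(v\to u)$ be the sum, over directed paths from $v$ to $u$, of the product of the edge weights. Then $\Cov(X_u,X_0)=p(\zv\to u)$, and induction on $|u|$ gives
\begin{equation}\label{eq:p-trivial}
p(v\to u)\le\rho^{|u|-|v|}.
\end{equation}

If the entries of a real vector $x$ are $x_{(1)}\ge x_{(2)}\ge\cdots$ in decreasing order, its $k$th \defn{gap} is $\delta_k(x):=x_{(k)}-x_{(k+1)}$. Each $x_{(k)}$ is $1$-Lipschitz in the sup norm, so each gap is $2$-Lipschitz. The Euclidean norm is $\|\cdot\|$, the all-ones vector is $\one$, and $\ii=\sqrt{-1}$.

Throughout, $t$ is sufficiently large. Constants implied by $\ll$, $\asymp$ and $O$ may depend on $d$ and $\alpha$, unless subscripts list their dependence.

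\subsection{Main Results}
\subsubsection{The Critical Case}
Our first result replaces \eqref{eq:old} by the best bound that holds throughout the box.

\begin{theorem}\label{thm:critical}
Suppose that $\alpha$ lies in the box.
\begin{itemize}
\item[(a)] We have $S_t\ll_d t^{-1/4}(\log t)^{3/4}$.
\item[(b)] If $d\ge2$ and $(\alpha_1,\alpha_2,\alpha_3)=(1,\frac12,\frac13)$, then $S_t\gg_d t^{-1/4}(\log t)^{3/4}$.
\end{itemize}
In particular, in the critical case with $d\ge2$,
\[
S_t\asymp_d\frac{(\log t)^{3/4}}{t^{1/4}}.
\]
\end{theorem}
Part (a) is proved in Subsection~\ref{subsec:smooth} and part (b) in Subsection~\ref{subsec:critical}. It was observed in \cite[Rem.~4.1]{JM}, by computation on low layers, that optimal estimators for $d=2$ can have negative coefficients. Comparing (b) with \cite[Thm.~2.3]{JM} shows that negative coefficients improve the correlation by an unbounded factor.

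\subsubsection{General Parameters}
The rates for general $\alpha$ involve two exponents, both of which depend only on $I$.

\begin{definition}\label{def:exponents}
Put $\theta_{n+1}:=\infty$, and for $j=n,\dots,1$ put
\[
\theta_j:=\begin{cases}
\theta_{j+1}+\frac12&\text{if }j\notin I,\\[2pt]
\max\bigl\{\frac12,\min\{1,\frac12\theta_{j+1}\}\bigr\}&\text{if }j\in I.
\end{cases}
\]
Let $\theta:=\theta_1$, which is finite because $I\neq\emptyset$. Also let
\[
\gamma_m:=|[m]\cap I|-\tfrac12|[m]\setminus I|,\qquad\gamma:=\max_{m\in I}\gamma_m-1.
\]
\end{definition}

\begin{theorem}\label{thm:general}
Let $d\ge0$ and $\alpha\in(0,\infty)^n$.
\begin{itemize}
\item[(a)] If $\rho>1$, then there are vertices $u(t)\in L_t$ with $\corr(X_{u(t)},X_0)\gg1$.
\item[(b)] If $\rho=1$, then $t^{-\theta/2}\ll S_t\ll t^{-\theta/2}(\log t)^{3n/4}$.
\item[(c)] If $\rho<1$, then $\rho^t\,t^{\gamma/2}\ll S_t\ll\rho^t\,t^{\gamma/2}(\log t)^{O(1)}$.
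\end{itemize}
\end{theorem}
The two bounds in (b) are proved in Subsections~\ref{subsec:energy} and~\ref{subsec:exponent}. Parts (a) and (c) are proved in Section~\ref{s:off}.

\begin{corollary}
In the finite model, all five notions of reconstruction are equivalent. Each is possible if and only if $\rho>1$.
\end{corollary}

\begin{remark}
For $d=2$ the values of $\theta$ are as follows.
\[
\begin{array}{c|ccccccc}
I&\{1,2,3\}&\{1,2\}&\{1,3\}&\{1\}&\{2,3\}&\{2\}&\{3\}\\\hline
\theta&1/2&1/2&3/4&1&1&3/2&2
\end{array}
\]
In general $\theta$ is a dyadic rational in $[\frac12,\infty)$, and every such number occurs for some $d$ and $I$. Indeed, on $[\frac12,1]$ the recursion can perform the maps $x\mapsto\frac12(x+\frac12)$ and $x\mapsto\frac12(x+1)$. Starting from $\frac12$ and $1$, these generate all dyadic rationals in $[\frac12,1]$, and the map $x\mapsto x+\frac12$ gives the rest.
\end{remark}

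\subsubsection{Summary}
Table~\ref{table:summary} compares our results with those of \cite{JM}.

\begin{table}[ht]
\centering
\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|}
\hline
parameters&Jiradilok--Mossel&this paper\\\hline
$\rho>1$&convex reconstruction&single-vertex reconstruction\\\hline
critical, $d\ge2$&$S_t\ll1/\log^{(2d+2)}(t)$&$S_t\asymp t^{-1/4}(\log t)^{3/4}$\\\hline
$\rho=1$&$S_t\ll1/\log^{(2d+2)}(t)$&$S_t=t^{-\theta/2}(\log t)^{O(1)}$\\\hline
$\rho<1$&$S_t\ll1/\log^{(2d+2)}(t)$&$S_t=\rho^tt^{\gamma/2}(\log t)^{O(1)}$\\\hline
\end{tabular}
\medskip
\caption{Results for the finite model.}\label{table:summary}
\end{table}

\section{A Linear Recurrence and Poisson Clocks}\label{s:reduction}
In this section we express $S_t$ as a deterministic extremal problem, and we give a probabilistic formula for the path weights.

\begin{definition}
A real function $b$ on $\{v\in P:1\le|v|\le t\}$ is \defn{admissible} if
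\begin{equation}\label{eq:rec}
(j+\kappa_j)\,b_v=\sum_{i=1}^nb_{v+e_i}\qquad(v\in P_j,\ 1\le|v|<t).
\end{equation}
Its \defn{signal} is $\sig(b):=b_{e_1}+\dots+b_{e_n}$.
\end{definition}

Given $\zeta=\sum_{u\in L_t}c_uX_u$, define
\begin{equation}\label{eq:ab}
a_v:=\sum_{u\in L_t}p(v\to u)c_u,\qquad b_v:=\alpha_ja_v\quad(v\in P_j,\ j\ge1).
\end{equation}
Splitting paths at their first edge gives $a_v=\sum_ib_{v+e_i}$ for $|v|<t$. Hence $b$ is admissible and $\sig(b)=a_{\zv}$. An admissible function is determined by its values on $L_t$, so every admissible function arises in this way.

\begin{lemma}\label{l:reduction}
We have $\Cov(\zeta,X_0)=\sig(b)$ and $\|b\|^2\le\Var(\zeta)\le2n\|b\|^2$. Consequently,
\[
S_t^2\asymp_d\sup\left\{\frac{\sig(b)^2}{\|b\|^2}:b\ne0\text{ admissible}\right\}.
\]
\end{lemma}
\begin{proof}
Unfolding \eqref{eq:model} gives
\[
\zeta=\sig(b)X_0+\sum_{1\le|v|\le t}b_v\sum_{i\in\supp v}W_{v-e_i\to v}.
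\]
Thus $\Var(\zeta)=\sig(b)^2+\sum_v|\supp v|\,b_v^2$, and $\sig(b)^2\le n\|b\|^2$.
\end{proof}

Now let $\alpha$ lie in the box. Attach an independent rate-one Poisson clock to each coordinate, and start a walk at $u\in P$. When clock $i$ rings, coordinate $i$ decreases by one if it is positive. In addition, the walk is killed at rate $\kappa_j$ while it is in $P_j$, for $j\ge1$. Let $T_i$ be the time of the $u_i$th ring of clock $i$, with $T_i=0$ if $u_i=0$. Write $\pi_s(k):=\bbP(\Pois(s)=k)$ for $k\in\bbZ$.

\begin{lemma}\label{l:clocks}
Suppose that $\alpha$ lies in the box.
\begin{itemize}
\item[(a)] If $\supp v=A$ and $|A|=j\ge1$, then
\[
\alpha_j\,p(v\to u)=\int_0^\infty w_{A,u}(s)\prod_{i\in A}\pi_s(u_i-v_i)\,ds,
\]
where $w_{A,u}(s)\in[0,1]$ depends on $v$ only through $A$. The integrand is the probability that the walk is alive and at $v$ at time $s$.
\item[(b)] We have $p(\zv\to u)=\bbE\exp\bigl(-\sum_{k=1}^n\kappa_k\,\delta_k(T_1,\dots,T_n,0)\bigr)$.
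\end{itemize}
\end{lemma}
\begin{proof}
The walk leaves a vertex of $P_j$, by moving or by being killed, at total rate $j+\kappa_j=1/\alpha_j$. It moves to each parent with probability $\alpha_j$. So it visits $v$ with probability $p(v\to u)$, and the expected time it spends at $v\in P_j$ is $\alpha_jp(v\to u)$.

The walk is alive and at $v$ at time $s$ when three conditions hold: each clock $i\in A$ has rung exactly $u_i-v_i$ times, $T_i\le s$ for all $i\notin A$, and no killing has occurred. Under the first condition the coordinates in $A$ are positive throughout $[0,s]$, so the killing rate is determined by the clocks outside $A$. Independence gives (a).

For (b), note that the walk without killing spends time $\delta_k(T_1,\dots,T_n,0)$ in $P_k$.
\end{proof}

\section{Upper Bounds in the Box}\label{s:upper}
In this section $\alpha$ lies in the box, and $b$ is admissible with $\|b\|=1$. Our goal is to bound $\sig(b)$. Put
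\[
\tau:=\left\lfloor\frac t{2n+3}\right\rfloor,\qquad\ell:=\bigl\lfloor\sqrt{t\log t}\bigr\rfloor,\qquad\varepsilon_t:=\frac{(\log t)^{3/2}}{\sqrt t}.
\]

\subsection{Polynomial Approximation}\label{subsec:smooth}
Markov's inequality \cite[\S5.1]{BE95} states that a real polynomial $Q$ of degree at most $K$ satisfies
\[
\max_{[0,\ell]}|Q'|\le\frac{2K^2}{\ell}\max_{[0,\ell]}|Q|.
\]
Suppose that $\ell\ge4K^2\ge4$. Then $|Q|$ is at least half of its maximum on a subinterval of $[0,\ell]$ of length $\ell/(4K^2)$, and this subinterval contains at least $\ell/(8K^2)$ integers. Therefore
\begin{equation}\label{eq:markov}
Q(0)^2\le\frac{32K^2}\ell\sum_{x=0}^\ell Q(x)^2.
\end{equation}

\begin{lemma}\label{l:smooth}
Let $D\ge1$. If $1\le|v|\le2n\tau$ and $i\in\supp v$, then
\[
b_v^2\ll_{d,D}\varepsilon_t\sum_{x=0}^\ell b_{v+xe_i}^2+t^{-D}.
\]
\end{lemma}
\begin{proof}
All constants in this proof depend only on $d$ and $D$. Let $v\in P_j$. For integers $0\le x\le\ell$ we have
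\begin{equation}\label{eq:b-from-top}
b_{v+xe_i}=\sum_{u\in L_{t-1}}a_uf_u(x),\qquad f_u(x):=\alpha_j\,p(v+xe_i\to u).
\end{equation}
There are at most $t^d$ terms, and $|a_u|=|\sum_kb_{u+e_k}|\le n$. By Lemma~\ref{l:clocks}(a),
\[
f_u(x)=\int_0^\infty w(s)\,\pi_s(u_i-v_i-x)\,ds,
\]
where $w(s)\in[0,1]$ does not depend on $x$.

We first truncate this integral. The walk needs at least $t-1-2n\tau-\ell\ge\tau$ steps to reach $v+xe_i$. So the integrand is at most $\bbP(\Pois(ns)\ge\tau)\le e^{2ns-\tau}$. It is also at most $\bbP(\Pois(s)\le t)\le2^te^{-s/2}$. Hence restricting to $\tau/(4n)\le s\le4t$ changes $f_u(x)$ by an amount exponentially small in $t$.

For $s$ in this range we use Fourier inversion:
\[
\pi_s(k-x)=\frac1{2\pi}\int_{-\pi}^\pi\exp\bigl(s(e^{\ii\varphi}-1)\bigr)\,e^{-\ii k\varphi}\,e^{\ii x\varphi}\,d\varphi.
\]
The first factor has modulus at most $e^{-2s\varphi^2/\pi^2}$. If $C_1$ is a large constant, the range $|\varphi|>C_1\sqrt{(\log t)/t}$ therefore contributes at most $t^{-D-d-1}$. In the remaining range, $|x\varphi|\le C_1\log t$. There we replace $e^{\ii x\varphi}$ by its Taylor polynomial of degree $K:=\lceil C_2\log t\rceil$. If $C_2$ is a large constant, the error is at most
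\[
\left(\frac{eC_1\log t}{K+1}\right)^{K+1}\le t^{-D-d-1}.
\]

Now integrate over $\varphi$ and $s$, sum over $u$ in \eqref{eq:b-from-top}, and take real parts. We obtain a real polynomial $Q$ of degree at most $K$ such that
\[
b_{v+xe_i}=Q(x)+O(t^{-D})\qquad(x=0,1,\dots,\ell).
\]
Since $K^2/\ell\ll\varepsilon_t$, inequality \eqref{eq:markov} gives $b_v^2\ll\varepsilon_t\sum_xb_{v+xe_i}^2+K^2t^{-2D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(a)]
Lemma~\ref{l:smooth} with $v=e_i$ and $D=1$ gives $b_{e_i}^2\ll_d\varepsilon_t$. Thus $\sig(b)^2\ll_d\varepsilon_t$, and Lemma~\ref{l:reduction} gives $S_t^2\ll_d\varepsilon_t$.
\end{proof}

\subsection{Energy Estimates on the Faces}\label{subsec:energy}
In this subsection $\rho=1$, so that $I=\{j:\kappa_j=0\}$. Let $P_j'$ be the set of vertices in $P_j$ that have some coordinate equal to $1$. Define
\[
N_j:=\sum_{v\in P_j',\ |v|\le2j\tau}b_v^2\quad(j\in[n]),\qquad N_{n+1}:=0.
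\]
Note that $\sig(b)^2\le nN_1$.

\begin{proposition}\label{prop:faces}
Let $j\in[n]$ and fix $D\ge1$. With constants that may also depend on $D$, we have the following.
\begin{itemize}
\item[(a)] If $j\in I$, then $N_j\ll\min\{\varepsilon_t,\ \sqrt{N_{j+1}}+t^{-1}\}$.
\item[(b)] If $j\notin I$, then $N_j\ll\varepsilon_tN_{j+1}+t^{-D}$.
\end{itemize}
\end{proposition}
\begin{proof}
For $v\in P_j$ put $g_v:=\sum_{i\notin\supp v}b_{v+e_i}$. Define
\[
E_r:=\sum_{v\in P_j\cap L_r}b_v^2,\qquad E_r':=\sum_{v\in P_j'\cap L_r}b_v^2,\qquad\Gamma_r:=\sum_{v\in P_j\cap L_r}g_v^2.
\]
We record three inequalities. First, the vertices that appear in $g_v$ lie in $P'_{j+1}$, and each appears for at most $n$ choices of $v$. So
\begin{equation}\label{eq:inflow}
\sum_{r<(2j+2)\tau}\Gamma_r\le n^2N_{j+1}.
\end{equation}

Second, apply Lemma~\ref{l:smooth}, with $D+n$ in place of $D$, to each $v$ counted in $N_j$, using a direction $i$ with $v_i=1$. The resulting segments lie in $P_j$ and cover each vertex at most $n$ times. Hence
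\begin{equation}\label{eq:slice}
N_j\ll\varepsilon_t\sum_{r\le(2j+1)\tau}E_r+t^{-D}.
\end{equation}

Third, multiply \eqref{eq:rec} by $2b_v$ and use $2b_vb_{v+e_i}\le b_v^2+b_{v+e_i}^2$ for $i\in\supp v$. This gives
\[
(j+2\kappa_j)b_v^2\le\sum_{i\in\supp v}b_{v+e_i}^2+2g_vb_v.
\]
Sum over $v\in P_j\cap L_r$. A vertex $w\in P_j\cap L_{r+1}$ occurs on the right once for each $i$ with $w_i\ge2$. This is at most $j$ times, and at most $j-1$ times if $w\in P_j'$. Therefore
\begin{equation}\label{eq:energy}
(j+2\kappa_j)E_r+E'_{r+1}\le jE_{r+1}+2\sqrt{E_r\Gamma_r}\qquad(0\le r<t).
\end{equation}

\medskip\noindent\textbf{(a)} Since $\sum_rE_r\le1$, the bound $N_j\ll\varepsilon_t$ follows from \eqref{eq:slice}. For the same reason there is an integer $r_0\in(2j\tau,(2j+1)\tau]$ with $E_{r_0}\le1/\tau$. Sum \eqref{eq:energy} over $r<r_0$. As $\kappa_j=0$, the sum telescopes, and Cauchy--Schwarz with \eqref{eq:inflow} gives $N_j\le j/\tau+2n\sqrt{N_{j+1}}$.

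\medskip\noindent\textbf{(b)} Now $\kappa_j>0$. Using $2\sqrt{E_r\Gamma_r}\le\kappa_jE_r+\Gamma_r/\kappa_j$ in \eqref{eq:energy}, we get $E_r\le qE_{r+1}+O(\Gamma_r)$ with $q:=j/(j+\kappa_j)<1$. Iterating up to layer $(2j+2)\tau$ gives
\[
E_r\ll q^{(2j+2)\tau-r}+\sum_{r\le r'<(2j+2)\tau}q^{r'-r}\,\Gamma_{r'}.
\]
By \eqref{eq:inflow}, it follows that $\sum_{r\le(2j+1)\tau}E_r\ll q^\tau+N_{j+1}$. Substitute this into \eqref{eq:slice}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}(b)]
For $j>\max I$, Proposition~\ref{prop:faces}(b) shows that $N_j$ is smaller than any fixed power of $t$, in agreement with $\theta_j=\infty$. The two parts of the proposition match the two cases in Definition~\ref{def:exponents}. So downward induction gives
\[
N_j\ll t^{-\theta_j}(\log t)^{3(n+1-j)/2}\qquad(j\le\max I).
\]
Take $j=1$ and apply Lemma~\ref{l:reduction}.
\end{proof}

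\section{Lower Bounds on the Boundary of the Box}\label{s:lower}
In this section $\rho=1$. We obtain both lower bounds from one construction, which turns an entire function into an admissible function.

Fix $m\in I$ and scales $R_1,\dots,R_{m-1}\in[\sqrt t,t]$, and put $R_m:=t$. For $x\in\bbR^m$ and $j\in[m]$, let
\[
U(x):=\exp\Bigl(-\sum_{k=1}^{m-1}\frac{\delta_k(x)}{R_k}\Bigr),\qquad\Pi_j:=\prod_{k=j}^{m-1}\Bigl(\kappa_k+\frac1{R_k}\Bigr)^{-1}.
\]

\begin{definition}
A \defn{profile of size $M$} is an entire function $G$ on $\bbC^m$, real on $\bbR^m$, such that $G(z+s\one)=G(z)$ for all $s\in\bbR$ and
\[
|G(x+\ii y)|\le M\,U(x)\exp\Bigl(\frac{\|y\|^2}{16t}\Bigr)\qquad(x,y\in\bbR^m).
\]
\end{definition}

Let $A\subseteq[m]$ have size $j\ge1$, and put $A^c:=[m]\setminus A$. For $z\in\bbC^A$ define
\begin{equation}\label{eq:BA}
\begin{split}
B_A(z)&:=\int_{(-\infty,0]^{A^c}}G(z,x)\,\omega_A(x)\,dx,\\
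\omega_A(x)&:=\exp\Bigl(-\sum_{k=j}^{m-1}\kappa_k\,\delta_{k-j+1}(0,x)\Bigr).
\end{split}
\end{equation}
Here $(z,x)$ has the entries of $z$ in the positions of $A$ and those of $x$ elsewhere, while $(0,x)$ is $x$ with one extra entry $0$. In particular $B_{[m]}=G$. We abbreviate $B_{\{i\}}$ to $B_i$.

\begin{proposition}\label{prop:construct}
For every profile $G$ of size $M$ there is an admissible function $b$, vanishing at $v$ unless $\supp v\subseteq[m]$, such that:
\begin{itemize}
\item[(a)] $\sig(b)=\sum_{i=1}^mB_i(0)$;
\item[(b)] $\sum_{v\in P_j,\,|v|\le t}b_v^2\ll_mM^2\,\Pi_j^2\,R_1\cdots R_j$ for each $j\in[m]$;
\item[(c)] $\sum_{k=0}^{t-1}\bigl(b_{(k+1)e_i}-B_i(k)\bigr)^2\ll_mM^2\,\Pi_1^2\,R_1^2/t$ for each $i\in[m]$.
\end{itemize}
\end{proposition}
We prove the proposition in Section~\ref{s:depoisson}, and turn first to its applications.

\subsection{The Polynomial Exponent}\label{subsec:exponent}
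Here we prove the lower bound in Theorem~\ref{thm:general}(b). Let $m$ be the least element of $I$ with $\theta_m=1$. It exists because $\theta_{\max I}=1$. For $k\le m$ take
\[
R_k:=\begin{cases}t^{\theta_k}&\text{if }k\in I,\\ \sqrt t&\text{if }k\notin I,\end{cases}
\]
and define
\[
G(z):=\prod_{k=1}^{m-1}\frac1{\sqrt t}\int_0^{R_k}\exp\Bigl(-\frac{(z_k-z_{k+1}-s_k)^2}{64t}\Bigr)ds_k.
\]

We claim that $G$ is a profile of size $O(1)$. Since $\sum_k(y_k-y_{k+1})^2\le4\|y\|^2$, we have $|G(x+\ii y)|\le G(x)e^{\|y\|^2/(16t)}$. It remains to show that $G(x)\ll U(x)$. Given $s_k\in[0,R_k]$, put $\xi_k:=x_k-x_{k+1}-s_k$. The decreasing vector with last entry $x_m$ and gaps $s_k$ is within $\|\xi\|_1$ of $x$ in the sup norm. Hence $\delta_k(x)\le R_k+2\|\xi\|_1$, and
\[
\frac{G(x)}{U(x)}\le t^{-(m-1)/2}\int_{\bbR^{m-1}}\exp\Bigl(-\frac{\|\xi\|^2}{64t}+m+\frac{2m\|\xi\|_1}{\sqrt t}\Bigr)d\xi\ll1.
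\]
This proves the claim.

Let $b$ be given by Proposition~\ref{prop:construct}. The function $G$ is positive on $\bbR^m$. Moreover $G(x)\gg1$ whenever $0\le x_k-x_{k+1}\le R_k$ for all $k<m$, because $R_k\ge\sqrt t$. So
\[
\sig(b)\ge B_1(0)\gg\prod_{k<m}\int_0^{R_k}e^{-\kappa_ks}\,ds\gg\Pi_1.
\]
Since $\Pi_1/\Pi_j\asymp\prod_{k<j,\,k\in I}R_k$ and $R_j\le t^{\theta_j}$, part (b) of the proposition gives
\[
\frac{\|b\|^2}{\sig(b)^2}\ll\sum_{j=1}^mt^{\nu_j},\qquad\nu_j:=\theta_j+\sum_{k<j,\ k\notin I}\frac12-\sum_{k<j,\ k\in I}\theta_k.
\]
Let $j<m$. If $j\notin I$, then $\nu_{j+1}=\nu_j$. If $j\in I$, then $\theta_j<1$ by the choice of $m$, so $\theta_{j+1}\le2\theta_j$ and $\nu_{j+1}\le\nu_j$. Thus every $\nu_j$ is at most $\nu_1=\theta$, and Lemma~\ref{l:reduction} gives $S_t^2\gg t^{-\theta}$. \qed

\subsection{Critical Case}\label{subsec:critical}
Here we prove Theorem~\ref{thm:critical}(b). We have $\kappa_1=\kappa_2=\kappa_3=0$, and we take $m=3$. Constants in this subsection are absolute unless indicated. Put
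\[
\lambda:=\Bigl(\frac{\log t}{30}\Bigr)^{3/2},\qquad\text{so that}\qquad e^{3\lambda^{2/3}}=t^{1/10}.
\]

The idea is as follows. For a Gaussian profile of width $\sqrt t$, the axes contribute about $\sqrt t$ to $\|b\|^2/\sig(b)^2$, while the other faces contribute only $O(1)$. We use an oscillating profile, which costs a small power of $t$ on the other faces and saves a factor $\lambda$ on the axes.

\medskip\noindent\underline{Step 1: a function of one variable.}
Define the entire function
\[
q(z):=\Bigl(\frac{\sin\sqrt{\lambda z}}{\sqrt{\lambda z}}\Bigr)^4e^{-z^2},\qquad q(0)=1.
\]
We have $|\sin a|\le|a|e^{|a|}$ for complex $a$, and $4\sqrt{\lambda|z|}\le3\lambda^{2/3}+|z|^2$ by AM--GM. Therefore
\begin{equation}\label{eq:q-complex}
|q(x+\ii y)|\le t^{1/10}e^{2y^2}.
\end{equation}
For $x\ge0$, write $xq(x)=\lambda^{-1}f(\lambda x)e^{-x^2}$ with $f(s):=s^{-1}\sin^4\sqrt s$. Both $f(s)$ and $f'(s)$ are $O((1+s)^{-1})$ for $s\ge0$, so
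\begin{equation}\label{eq:q-real}
|xq(x)|\ll1,\qquad|(xq(x))'|\ll\frac1{1+\lambda x}\qquad(x\ge0).
\end{equation}

\medskip\noindent\underline{Step 2: the profile.}
Let $Z_1,Z_2,Z_3$ be independent standard Gaussians with distribution function $\Phi$. For $w\in\bbR^3$ define
\begin{align*}
\Psi_0(w)&:=\bbE\min_i(w_i+Z_i),\\
\Psi_1(w)&:=w_3+(w_1-w_3)\,q(w_1-w_2),\\
\eta(w)&:=\exp\Bigl(-\lambda^{-2}\sum_{i<j}(w_i-w_j)^2\Bigr).
\end{align*}
Being a Gaussian convolution, $\Psi_0$ extends to an entire function with $|\Psi_0(x+\ii y)|\ll(1+\|x\|)e^{\|y\|^2/2}$. Put
\[
H:=\eta\cdot(\Psi_1-\Psi_0),\qquad\Psi:=\Psi_0+H.
\]
Adding $s\one$ to $w$ adds $s$ to both $\Psi_0$ and $\Psi_1$. Hence $H(w+s\one)=H(w)$, and
\begin{equation}\label{eq:sum-one}
\partial_1\Psi+\partial_2\Psi+\partial_3\Psi=1.
\end{equation}

Write $r:=\max_ix_i-\min_ix_i=\delta_1(x)+\delta_2(x)$. To bound $H(x+\ii y)$ we may translate so that $\min_ix_i=0$. Then \eqref{eq:q-complex} gives, for an absolute constant $C$,
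\[
|H(x+\ii y)|\ll t^{1/10}(1+r)\,e^{-r^2/\lambda^2}e^{C\|y\|^2}\ll\lambda\,t^{1/10}e^{-r/\lambda}e^{C\|y\|^2}.
\]
By Cauchy's estimate on unit polydiscs, the last bound also holds for the derivatives of $H$ of order at most three, after increasing $C$. Next, $\partial_1\Psi_0(w)$ is the probability that the minimum is attained at $i=1$, so
\begin{equation}\label{eq:dPsi0}
\partial_1\Psi_0(w)=\int_\bbR\Phi'(s-w_1)\,\Phi(w_2-s)\,\Phi(w_3-s)\,ds.
\end{equation}
Differentiating twice more gives
\[
\partial_1\partial_2\partial_3\Psi_0(w)=\frac1{2\pi\sqrt3}\exp\Bigl(-\frac16\sum_{i<j}(w_i-w_j)^2\Bigr),
\]
which satisfies the same bound. It follows that
\[
G(z):=(\partial_1\partial_2\partial_3\Psi)(z/\sigma),\qquad\sigma:=4\sqrt{Ct},
\]
is a profile of size $M\ll\lambda t^{1/10}$ for the scales $R_1=R_2=R:=\lambda\sigma$. Let $b$ be given by Proposition~\ref{prop:construct}.

\medskip\noindent\underline{Step 3: the axes.}
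All the weights $\omega_A$ equal $1$. We integrate out two variables in \eqref{eq:BA}, using \eqref{eq:dPsi0} and symmetry for $\Psi_0$, and the decay of the derivatives for $H$. This gives
\[
B_i(\sigma x)=\sigma^2\,(\partial_i\Psi)(xe_i).
\]
In particular, $\sig(b)=\sigma^2$ by \eqref{eq:sum-one}.

The function $\Psi_1$ was chosen so that
\[
\Psi_1(xe_1)=xq(x),\qquad\Psi_1(xe_2)=\Psi_1(xe_3)=0.
\]
This is where a third coordinate is needed. For $x\ge0$, the function $\Psi_0(xe_i)$ is bounded, and $0\le\partial_i\Psi_0(xe_i)\le\bbP(Z_2-Z_1>x)\le e^{-x^2/4}$. Also $\eta(xe_i)=e^{-2x^2/\lambda^2}$. From
\[
\partial_i\Psi=(1-\eta)\,\partial_i\Psi_0+\eta\,\partial_i\Psi_1+(\Psi_1-\Psi_0)\,\partial_i\eta
\]
and \eqref{eq:q-real}, we obtain for $x\ge0$ that
\[
|\partial_i\Psi(xe_i)|\ll\frac{x^2}{\lambda^2}e^{-x^2/4}+\frac1{1+\lambda x}+\frac x{\lambda^2}e^{-2x^2/\lambda^2}\ll\frac1{1+\lambda x}+\frac{e^{-x/\lambda}}\lambda.
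\]
The last expression is decreasing and bounded, and its square has integral $O(1/\lambda)$ over $[0,\infty)$. Therefore
\[
\sum_{k\ge0}B_i(k)^2\ll\sigma^4\Bigl(1+\frac\sigma\lambda\Bigr)\ll\frac{\sigma^5}\lambda.
\]

\medskip\noindent\underline{Step 4: conclusion.}
We have $\Pi_1=R^2$, $\Pi_2=R$, and $\Pi_3=1$. Use Proposition~\ref{prop:construct}(c) on $P_1$, and Proposition~\ref{prop:construct}(b) on $P_2$ and $P_3$. Since $\sigma\asymp\sqrt t$,
\[
\|b\|^2\ll\frac{\sigma^5}\lambda+M^2\Bigl(\frac{R^6}t+R^4+R^2t\Bigr)\ll\sigma^4\Bigl(\frac{\sqrt t}\lambda+\lambda^8t^{1/5}\Bigr)\ll\frac{\sigma^4\sqrt t}\lambda.
\]
As $\sig(b)^2=\sigma^4$, Lemma~\ref{l:reduction} gives $S_t^2\gg_d\lambda/\sqrt t\gg(\log t)^{3/2}/\sqrt t$. \qed

\section{Away from the Boundary of the Box}\label{s:off}
In this section we prove parts (a) and (c) of Theorem~\ref{thm:general}.

\subsection{Supercritical Case}
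Assume $\rho>1$, and let $k$ be the \emph{least} index with $\beta:=k\alpha_k>1$. We work inside $\bbZ_{\ge0}^k\times\{0\}^{n-k}$, which contains all ancestors of its vertices. Call a vertex \emph{full} if its first $k$ coordinates are positive. Let $u=u(t)\in L_t$ be a vertex whose first $k$ coordinates differ from each other by at most one.

If $z\in L_r$ is full and $z\le u$, then $p(z\to u)=\alpha_k^{t-r}\binom{t-r}{u-z}$. A multinomial coefficient is largest when its parts are balanced, so Stirling's formula gives
\[
p(z\to u)\ll\beta^{t-r}(t-r+1)^{-(k-1)/2},
\]
with a matching lower bound when $u-z$ is balanced. Taking $z=e_1+\dots+e_k$ shows that $p(\zv\to u)\gg\beta^tt^{-(k-1)/2}$.

Now let $w\in L_s$ with $w\le u$. Split each path from $w$ to $u$ at its first full vertex $z$. If $z'$ is not full, then $p(w\to z')\le1$ by the induction that gave \eqref{eq:p-trivial}, since $j\alpha_j\le1$ for $j<k$. Hence the initial parts that end at a given $z$ have total weight at most $\beta$. There are at most $(r+1)^{k-1}$ choices of $z$ in $L_r$, and $t\le(r+1)(t-r+1)$. Thus
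\[
\frac{p(w\to u)}{p(\zv\to u)}\ll\sum_{r\ge s}(r+1)^{3(k-1)/2}\beta^{-r}\ll\beta^{-s/2}.
\]
Lemma~\ref{l:reduction}, applied to $\zeta=X_u$, now gives
\[
\frac{\Var(X_u)}{\Cov(X_u,X_0)^2}\ll\sum_{w\le u}\frac{p(w\to u)^2}{p(\zv\to u)^2}\ll\sum_{s\ge0}(s+1)^{k-1}\beta^{-s}\ll1.
\]
This proves Theorem~\ref{thm:general}(a). \qed

\subsection{Subcritical Case}
Assume $\rho<1$. By \eqref{eq:p-trivial}, the matrix $(p(v\to u))_{v\in L_{t-r},\,u\in L_t}$ has entries at most $\rho^r$. Each row and each column has at most $(r+1)^n$ nonzero entries, so its operator norm is at most $(r+1)^n\rho^r$. By \eqref{eq:ab} and Lemma~\ref{l:reduction}, we get $\Var(\zeta)\asymp\|c\|^2$, the lower bound coming from layer $t$. Therefore
\[
S_t^2\asymp\sum_{u\in L_t}p(\zv\to u)^2=\rho^{2t}\sum_{u\in L_t}F_u^2,
\]
where $F_u$ is the value of $p(\zv\to u)$ for the parameters $\alpha/\rho$. By Lemma~\ref{l:clocks}(b),
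\begin{equation}\label{eq:F}
F_u=\bbE\exp\Bigl(-\sum_{k\notin I}\kappa_k'\,\delta_k(T_1,\dots,T_n,0)\Bigr),
\end{equation}
where $\kappa'_k:=\rho/\alpha_k-k$ is positive for $k\notin I$.

We must show that $t^\gamma\ll\sum_uF_u^2\ll t^\gamma(\log t)^{O(1)}$. By symmetry it suffices to sum over $u_1\ge\dots\ge u_n$. Put $u_{n+1}:=0$ and $\Delta_k:=u_k-u_{k+1}$, so that $\sum_kk\Delta_k=t$. We use two consequences of Stirling's formula. For $u_i\ge1$, the density of $T_i$ is $O(u_i^{-1/2})$. For $u_i\asymp t$, it is $\gg t^{-1/2}$ within distance $O(\sqrt t)$ of $u_i$.

\medskip\noindent\underline{Lower bound.}
Choose $m\in I$ with $\gamma_m=\gamma+1$, and take $\Delta_k=0$ for $k>m$. For $k<m$, take $\Delta_k\in[t/(2n^2),t/n^2]$ if $k\in I$, and $\Delta_k\in[0,\sqrt t]$ if $k\notin I$. These choices determine $\Delta_m\ge t/(2n)$. When $m>1$, we make $\Delta_m$ an integer by restricting $\Delta_1$ to the appropriate residue class modulo $m$. This produces $\gg t^{|[m]\cap I|-1+|[m]\setminus I|/2}$ vertices $u$.

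For such a vertex, consider the event that $|T_k-u_k|\le\sqrt t$ for $k\in[m]\cap I$, and $0\le T_k-T_{k+1}\le1$ for $k\in[m]\setminus I$. Revealing $T_m,\dots,T_1$ in turn shows that it has probability $\gg t^{-|[m]\setminus I|/2}$. On this event $T_1\ge\dots\ge T_n$, and every gap in \eqref{eq:F} is at most $1$. So $F_u\gg t^{-|[m]\setminus I|/2}$, and $\sum_uF_u^2\gg t^{\gamma_m-1}=t^\gamma$.

\medskip\noindent\underline{Upper bound.}
For $a,s>0$ we have $s-a-a\log(s/a)\ge(\sqrt s-\sqrt a)^2$. So the Chernoff bound for gamma variables shows that, outside an event of probability at most $2ne^{-\log^2t}$,
\[
|\sqrt{T_i}-\sqrt{u_i}|\le\log t\qquad\text{for all }i.
\]
In that case also $|\sqrt{T_{(k)}}-\sqrt{u_k}|\le\log t$ for all $k$. If $\sqrt{u_k}-\sqrt{u_{k+1}}>3\log t$ for some $k\notin I$, the $k$th gap is then at least $\log^2t$, and $F_u$ is smaller than any fixed power of $t$. We may therefore assume that
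\begin{equation}\label{eq:close}
\sqrt{u_k}-\sqrt{u_{k+1}}\le3\log t\qquad(k\notin I).
\end{equation}

An ordering $T_{i_1}\ge\dots\ge T_{i_n}$ contributes to \eqref{eq:F} at most
\[
\bbE\prod_{k\notin I}e^{-\kappa_k'|T_{i_k}-T_{i_{k+1}}|}\ll\prod_{k\notin I}(1+u_{i_k})^{-1/2}.
\]
Here $T_{i_{n+1}}:=0$, and we have integrated out $T_{i_1},T_{i_2},\dots$ in turn. Outside the exceptional event, only orderings with $|\sqrt{u_{i_k}}-\sqrt{u_k}|\le2\log t$ for all $k$ can occur. Hence
\[
F_u^2\ll(\log t)^{O(1)}\prod_{k\notin I}(1+u_k)^{-1}.
\]

Divide the vertices into $(\log t)^{O(1)}$ classes according to the powers of two $s_k$ with $s_k\le1+u_k<2s_k$. We have $s_1\asymp t$ and $s_{n+1}=1$. For $k\notin I$, condition \eqref{eq:close} gives $\Delta_k\ll\sqrt{s_k}\log t$ and $s_k/s_{k+1}\ll\log^2t$. For $k\in I$ we have $\Delta_k\ll s_k$. Moreover $\Delta_{\min I}$ is determined by the other differences, and $s_{\min I}\ge t(\log t)^{-O(1)}$. So, up to a power of $\log t$, one class contributes to $\sum_uF_u^2$ at most
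\[
\frac1t\prod_{k\in I}s_k\prod_{k\notin I}s_k^{-1/2}=\frac1t\prod_{m=1}^n\Bigl(\frac{s_m}{s_{m+1}}\Bigr)^{\gamma_m}.
\]
The ratios $s_m/s_{m+1}$ are at least $1$ and have product $s_1\asymp t$. Those with $m\notin I$ are $O(\log^2t)$, and the others carry exponents $\gamma_m\le\gamma+1$. The expression is therefore at most $t^\gamma(\log t)^{O(1)}$. This proves Theorem~\ref{thm:general}(c). \qed

\section{De-Poissonization Estimates}\label{s:depoisson}
This section proves Proposition~\ref{prop:construct}. Constants depend only on $m$. The integrand in \eqref{eq:BA} decays exponentially in $x$, locally uniformly in $z$, so each $B_A$ is entire. For $\supp v=A\subseteq[m]$ we define
\begin{equation}\label{eq:b-def}
b_v:=\Bigl[\prod_{i\in A}(1+\partial_i)^{v_i-1}B_A\Bigr](0),
\end{equation}
and we set $b_v:=0$ if $\supp v\not\subseteq[m]$. These numbers are real, and part (a) is immediate.

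\subsection{Admissibility}
Let $|A|=j$. We claim that
\begin{equation}\label{eq:transport}
(j+\kappa_j)B_A=\sum_{i\in A}(1+\partial_i)B_A+\sum_{i\in A^c}B_{A\cup\{i\}}\big|_{z_i=0}.
\end{equation}
For $A=[m]$ this holds because $\kappa_m=0$ and $\sum_i\partial_iG=0$. Suppose that $j<m$, and let $h>0$. For $x\in(-\infty,-h]^{A^c}$ we have $\omega_A(x)=e^{-\kappa_jh}\omega_A(x+h\one)$. The translation invariance of $G$ therefore gives
\[
e^{-\kappa_jh}B_A(z+h\one)=\int_{(-\infty,-h]^{A^c}}G(z,x)\,\omega_A(x)\,dx.
\]
The restriction of $\omega_A$ to $x_i=0$ is $\omega_{A\cup\{i\}}$. So taking the right derivative at $h=0$ yields
\[
\Bigl(\sum_{i\in A}\partial_i-\kappa_j\Bigr)B_A=-\sum_{i\in A^c}B_{A\cup\{i\}}\big|_{z_i=0},
\]
which is \eqref{eq:transport}.

Apply $\prod_{i\in A}(1+\partial_i)^{v_i-1}$ to \eqref{eq:transport} and evaluate at $0$. The result is \eqref{eq:rec} for $\supp v=A$. If $\supp v\not\subseteq[m]$, both sides of \eqref{eq:rec} vanish. Thus $b$ is admissible.

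\subsection{Bounds on the Faces}
Let $\xi\in[0,t]^A$ and $x\in(-\infty,0]^{A^c}$. If $j<m$, the gaps of $(\xi,x)$ are
\[
\delta_1(\xi,0),\dots,\delta_{j-1}(\xi,0),\quad\delta_j(\xi,0)+\delta_1(0,x),\quad\delta_2(0,x),\dots,\delta_{m-j}(0,x).
\]
Integrating over the gaps of $(0,x)$, for each ordering of $x$, we find
\[
\int_{(-\infty,0]^{A^c}}U(\xi,x)\,\omega_A(x)\,dx\ll\Pi_jV(\xi),\qquad V(\xi):=\exp\Bigl(-\sum_{k=1}^j\frac{\delta_k(\xi,0)}{R_k}\Bigr).
\]
This also holds for $j=m$, since $\delta_m(\xi,0)\le t=R_m$. The function $\log U$ is $(2m/\sqrt t)$-Lipschitz in the sup norm. Hence for all $z\in\bbC^A$ and $\xi\in[0,t]^A$,
\begin{equation}\label{eq:B-bound}
|B_A(z)|\ll M\,\Pi_jV(\xi)\exp\Bigl(\frac{2m}{\sqrt t}\|\Re z-\xi\|_\infty+\frac{\|\Im z\|^2}{16t}\Bigr).
\end{equation}
We may assume that $2m/\sqrt t\le1/4$.

For an entire function $f$ of one variable and an integer $1\le k\le t$, Cauchy's formula gives
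\[
[(1+\partial)^kf](0)=\frac{d^k}{dz^k}\bigl(e^zf(z)\bigr)\Big|_{z=0}=\int f\,d\mu_k,
\]
where $\mu_k$ is the complex measure $\frac{k!}{2\pi}z^{-k}e^z\,d\varphi$ on the circle $z=ke^{\ii\varphi}$, $|\varphi|\le\pi$. Taking $f=1$ shows that $\int d\mu_k=1$. On this circle put $h:=k-\Re z$, so that $h\ge2k\varphi^2/\pi^2$. By Stirling's formula, $|d\mu_k|\ll\sqrt k\,e^{-h}d\varphi$. Therefore
\begin{equation}\label{eq:circle}
(\Im z)^2\le|z-k|^2=2kh\le2th,\qquad\int e^{3h/4}\,|d\mu_k|\ll1.
\end{equation}
For $k=0$ let $\mu_0$ be the unit mass at $0$, for which \eqref{eq:circle} also holds.

By \eqref{eq:b-def}, $b_v$ is the integral of $B_A$ against $\prod_{i\in A}\mu_{\xi_i}$, where $\xi_i:=v_i-1$. On the support of this measure, the exponential in \eqref{eq:B-bound} is at most $\prod_ie^{h_i/2}$. So \eqref{eq:circle} gives $|b_v|\ll M\Pi_jV(\xi)$. Summing geometric series over the gaps gives $\sum_{\xi\in\bbZ_{\ge0}^A}V(\xi)^2\ll R_1\cdots R_j$. This proves part (b).

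\subsection{Bounds on the Axes}
Since $\int d\mu_k=1$, we have
\[
b_{(k+1)e_i}-B_i(k)=\int\bigl(B_i(z)-B_i(k)\bigr)\,d\mu_k(z).
\]
Let $z$ lie on the circle, and let $z'$ be within distance $\sqrt t$ of the segment from $k$ to $z$. Then $|\Re z'-k|\le h+\sqrt t$ and $(\Im z')^2\le4th+2t$. So \eqref{eq:B-bound} with $\xi=k$ gives
\[
|B_i(z')|\ll M\,\Pi_1e^{-k/R_1}e^{h/2}.
\]
By Cauchy's estimate, $|B_i'|$ is bounded on the segment by $t^{-1/2}$ times this quantity. The segment has length $\sqrt{2kh}\ll\sqrt k\,e^{h/4}$. Using \eqref{eq:circle}, we conclude that
\[
|b_{(k+1)e_i}-B_i(k)|\ll M\,\Pi_1\sqrt{k/t}\;e^{-k/R_1}.
\]
Squaring and summing over $k$ proves part (c). \qed

\section{Open Questions}
\subsection{The constant in the critical case}
Theorem~\ref{thm:critical} determines $S_t$ up to a constant factor. For $d\ge2$, does $t^{1/4}(\log t)^{-3/4}S_t$ converge, and how does the limit depend on $d$?

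\subsection{Logarithmic factors for other parameters}
Parts (b) and (c) of Theorem~\ref{thm:general} leave the power of $\log t$ undetermined. For $\rho=1$ it is not a function of $\theta$ alone: the critical cases $d=1$ and $d=2$ both have $\theta=\frac12$, and their powers are $0$ and $\frac34$. Can it be computed from $I$ by a recursion like the one in Definition~\ref{def:exponents}?

\end{document}
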